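\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\SC}{S^{d-1}_{\C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[Veronese quadrics and uniform discreteness]{Veronese quadrics and uniform discreteness for correlation potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $P$ be a real polynomial of degree $k\ge1$ with $P(1)\ne0$. J.~Park proved that, under a condition on the denominator $b$, all minimizers of the energy with potential $|P(t)|^{a/b}$ on $S^{d-1}$ have supports of uniformly bounded size. We give a simpler proof under the same hypotheses. It uses no Nash curve selection, normalization, divisors, or Sard's theorem, and it lowers the bound from an exponential one to
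\[
2(4ak)^{d-1},
\]
which does not depend on $b$. The proof rests on two observations: being a tensor power is a quadratic condition, and a zero of small order is easy to find if its location is chosen first. We also give short proofs of Park's companion theorems on finite replacement, irrational powers of finite rank, and Nash arcs.
\end{abstract}
\maketitle

\section{Introduction: the number of atoms of a minimizer}\label{sec:intro}

Fix $d\ge2$ and a nonempty compact set $Y\subset S^{d-1}$. A continuous potential $f:[-1,1]\to\R$ assigns to each probability measure $\mu$ on $Y$ the energy
\begin{equation}\label{eq:energy}
I_f(\mu)=\iint f(x\cdot y)\,d\mu(x)d\mu(y),
\end{equation}
and minimizers exist by weak$^*$ compactness. Until Section~\ref{sec:irrational} we take
\begin{equation}\label{eq:potential}
f(t)=|P(t)|^{a/b},
\end{equation}
where $P\in\R[t]$ has degree $k\ge1$ and $a,b$ are coprime positive integers. The choice $P(t)=t$ gives the $p$-frame energy with $p=a/b$. Write
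\[
L_d(q)=\binom{d+q-1}{q}+\binom{d+q-2}{q-1}
\]
for the dimension of the space of polynomial functions of degree at most $q$ on the sphere.

\subsection{Main consequence: a polynomial bound for every minimizer}

Our aim is a short proof of Park's uniform support theorem \cite[Corollary~1.2 and Theorem~6.3]{Park}. We obtain it in the following sharper form.

\begin{corollary}[Uniform support bound]\label{cor:uniform}
Suppose that $P(1)\ne0$ and that some complex root $\zeta$ of $P$, of multiplicity $e$, satisfies
\begin{equation}\label{eq:denominator}
\frac{b}{\gcd(b,e)}\ge d_\zeta:=
\begin{cases}
d,&\zeta=0,\\
d+1,&\zeta\ne0.
\end{cases}
\end{equation}
Then every minimizer $\mu$ of $I_f$ on $Y$ has
\begin{equation}\label{eq:bound}
|\supp\mu|\le2(4ak)^{d-1}.
\end{equation}
The bound persists for the kernel $f(x\cdot y)-Q(x,y)$, where $Q$ is continuous and positive semidefinite, as long as the minimal energy is nonnegative.
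\end{corollary}

\begin{proof}
By Lemma~\ref{lem:support}, the kernel being minimized is positive semidefinite on $\supp\mu$. Adding back $Q$ if necessary, so is $f(x\cdot y)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The bound in~\cite{Park} is $(2\max\{2b,2ak\}-1)^{d+L_d(2ak)}$. This is at least $(4ak-1)^{2d}\ge(4ak)^d$, so~\eqref{eq:bound} implies it. For $|t|^{4/3}$ on $S^2$, the bound drops from $15^{84}$ to $512$.

\subsection{Without the denominator condition: one small minimizer}

For completeness we also prove the existence statement \cite[Corollary~1.1]{Park}. It follows from the Schur product theorem and needs none of the later sections.

\begin{corollary}[Finite replacement]\label{cor:existence}
For any potential~\eqref{eq:potential}, the support of each minimizer carries a minimizer with at most $L_d(2ak)$ atoms, and with a single atom if $P(1)=0$. For $P(t)=t$ the count can be lowered to $\binom{d+2a-1}{2a}$, and to $\binom{d+a-1}{a}$ when $a$ is even.
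\end{corollary}

\begin{proof}
If $P(1)=0$, point masses have energy zero. Otherwise replace $Y$ by the given support. The energy is weak$^*$ continuous, finitely supported measures are dense, and those with at most a given number of atoms form a compact set. So we may assume that $Y$ is finite.

Take a minimizer with the fewest atoms $x_1,\dots,x_n$. Let $w$ be its weight vector and $M=[f(x_i\cdot x_j)]$. If $c\ne0$ has coordinate sum zero, then $c^TMw=0$ and $c^TMc\ge0$ by minimality. The inequality is strict, since otherwise moving $w$ along $c$ would delete an atom at no cost. As $w^TMw>0$, the matrix $M$ is positive definite. By the Schur product theorem, so is its entrywise $2b$th power $[P(x_i\cdot x_j)^{2a}]$. The $n$ polynomials $P(x\cdot x_j)^{2a}$ are therefore independent on the sphere, and $n\le L_d(2ak)$. For $P(t)=t$ they are homogeneous of degree $2a$, and for even $a$ one can use the $b$th power instead.
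\end{proof}

\subsection{What is simplified}

The proof of the uniform bound in~\cite{Park} begins with a rank estimate, which places the graph of a feature map in a real algebraic subset of $\R^{d+L_d(2ak)}$. A Nash arc is selected in that set and extended to a compact Riemann surface. A count of divisors, followed by the exclusion of a constant pencil, produces a zero of small order. Finally, Sard's theorem converts the count of real points into a complex B\'ezout estimate. Two changes make these steps unnecessary.
\begin{enumerate}
\item \emph{The feature variables are eliminated.} A tensor power of the feature vector is a polynomial function of the point, and tensor powers are cut out by quadrics. So it is enough to consider the complex zeros, in the original $d$ variables, of the polynomials of degree at most $4ak$ that vanish on the support. The rank plays no role, and B\'ezout's inequality applies directly.
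\item \emph{The location of the zero is chosen first.} Instead of fixing a hyperplane and showing that it meets the curve at a good point, we fix a good point and pass a hyperplane through it. By Hermitian symmetry, this only requires that a hyperplane meet a projective curve.
\end{enumerate}
The whole proof of Corollary~\ref{cor:uniform} is in Sections~\ref{sec:facts} and~\ref{sec:main}. Sections~\ref{sec:irrational} and~\ref{sec:curves} are supplements, independent of each other, which shorten the proofs of the other two obstruction theorems of~\cite{Park}.

\subsection{Prior ingredients and scope}

Apart from the improved bound~\eqref{eq:bound}, the results are those of~\cite{Park}. That paper attributes the $p$-frame cases of finite replacement, of the denominator criterion, and of irrational rigidity to earlier work, which we know only through its account. We keep several of Park's ideas: passing to the $2b$th tensor power, enlarging the support by equations of bounded degree, and comparing the divisibility of a vanishing order with a Wronskian bound. The supplements also keep his use of analytic arcs, logarithmic derivatives, divided differences, and the inequality~\eqref{eq:norm}.

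Positivity on minimizing supports is known; see~\cite{BGMPV} and \cite[Lemma~2.22]{BMV}. The quadratic equations of the Veronese variety are classical~\cite{Harris}. Irrational-power rigidity has a precedent in the Umehara algebra~\cite{CDY}. Continuation of a positive kernel from its diagonal goes back to Calabi~\cite{Calabi}; see also~\cite{BPO}. Pringsheim's theorem, which we use for that step, is a traditional way to turn positivity into analytic continuation.

The main proof uses the following textbook facts over $\C$~\cite{Fulton,Harris}.
\begin{itemize}
\item A projective algebraic set that misses a hyperplane is finite.
\item A nonisolated point of an algebraic set lies on an irreducible curve contained in that set.
\item The number of isolated solutions of $d$ polynomial equations in $\C^d$ is at most the product of their degrees (B\'ezout's inequality).
\end{itemize}

\section{Two elementary facts on supports and curves}\label{sec:facts}

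A symmetric kernel $K$ is \emph{positive semidefinite} on a set if all finite matrices $[K(x_i,x_j)]$ formed from points of the set are. Its \emph{rank} there is the supremum of the ranks of these matrices.

\begin{lemma}[Positivity on the support]\label{lem:support}
Let $K$ be continuous and symmetric on $Y\times Y$. If the probability measure $\mu$ minimizes $\iint K\,d\mu\,d\mu$, with value $E$, then $K-E$ is positive semidefinite on $\supp\mu$. In particular, so is $K$ when $E\ge0$.
\end{lemma}

\begin{proof}
Let $h$ be a bounded Borel function with $\int h\,d\mu=0$. Then $(1+th)\mu$ is a probability measure for small $|t|$. In its energy, the coefficient of $t$ must vanish and that of $t^2$ must be nonnegative. Hence, for $g=h+\text{constant}$,
\[
\iint(K-E)\,g(x)g(y)\,d\mu\,d\mu=\iint K\,h(x)h(y)\,d\mu\,d\mu\ge0.
\]
Take $g=\sum_ic_i\mathbf1_{B_i}/\mu(B_i)$, where the balls $B_i$ shrink to given points of the support.
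\end{proof}

On $\C^d$ we write $z\cdot w=\sum_iz_iw_i$ and $\ip zw=z\cdot\bar w$, and we use the same notation for tensors. On the complex sphere $\SC=\{z:z\cdot z=1\}$,
\begin{equation}\label{eq:norm}
|z|^2=1+2|\operatorname{Im}z|^2\ge1.
\end{equation}
For an irreducible algebraic curve $C\subset\SC$ and $\zeta\in\C$, let $r_\zeta(C)$ be the dimension of the space of functions on $C$ spanned by
\[
g_x(z)=\ip zx-\zeta\qquad(x\in C).
\]
These functions are affine in $z$, and linear if $\zeta=0$. Thus $r_\zeta(C)\le d_\zeta$.

\begin{lemma}[A zero of small order at a chosen point]\label{lem:zero}
Suppose that $C$ contains a real point $s$ and that $\zeta\ne1$. For infinitely many smooth points $y\in C$ there is an $x\in C$ such that $g_x|_C$ vanishes at $y$ to an order $\ell$ with $1\le\ell<r_\zeta(C)$.
\end{lemma}

\begin{proof}
No $g_x$ vanishes identically on $C$. Otherwise, evaluating at $x$ and $s$ would give $|x|^2=\zeta=\ip sx$. Then $|x|\le1$ by Cauchy--Schwarz, and~\eqref{eq:norm} would force $\zeta=1$.

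Let the nonzero vectors $\omega_j$ represent the finitely many points at infinity of $C$. Each $\omega_j$ is a limit of scalar multiples of points of $C$, and $\ip{\omega_j}{\omega_j}\ne0$. So $\ip{\,\cdot\,}{\omega_j}$ does not vanish identically on $C$ either.

Fix a coordinate disk in the smooth part of $C$. By irreducibility, a basis of the span of the $g_x$ remains independent on this disk, so its Wronskian $W$ is not identically zero. Let $y$ be any point of the disk at which $W$ and all the $\ip y{\omega_j}$ are nonzero.

The hyperplane $\{x:\ip xy=\bar\zeta\}$ and the curve $C$ meet in projective space, and they have no common point at infinity. Hence they meet at some $x\in C$, and $g_x(y)=0$. The order of this zero is less than $r_\zeta(C)$, because $g_x\not\equiv0$ and $W(y)\ne0$.
\end{proof}

Nothing is required of $x$, which may be nonreal or singular. This freedom is what replaces the moving-zero argument of \cite[Lemma~4.2]{Park}.

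\section{The uniform bound for rational roots}\label{sec:main}

\begin{theorem}[Size of a positive set]\label{thm:main}
Assume $P(1)\ne0$ and~\eqref{eq:denominator}. If $|P(x\cdot y)|^{a/b}$ is positive semidefinite on $S\subset S^{d-1}$, then $|S|\le2(4ak)^{d-1}$.
\end{theorem}

\begin{proof}
We may assume that $S$ is finite and nonempty. Let $\mathcal I$ be the vector space of complex polynomials of degree at most $4ak$ that vanish on $S$, and let $X\subset\C^d$ be its common zero set. Then $S\subset X\subset\SC$. We show that the points of $S$ are isolated in $X$, and then count them.

\smallskip
\emph{Step 1: a polynomial tensor power.}
Put $n=2b$. Choose vectors $u_s\in\R^N$, for $s\in S$, with $u_s\cdot u_{s'}=|P(s\cdot s')|^{a/b}$. Then
\[
u_s^{\otimes n}\cdot u_{s'}^{\otimes n}=P(s\cdot s')^{2a}.
\]
Select a basis $(u_{s_i}^{\otimes n})$ of the span of these tensors, and let $(\tau_i)$ be the dual basis in the same span. The polynomial map
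\[
T(z)=\sum_iP(z\cdot s_i)^{2a}\,\tau_i
\]
has degree at most $2ak$, takes symmetric tensors as values, and satisfies $T(s)=u_s^{\otimes n}$ on $S$. Two of its properties pass from $S$ to $X$:
\begin{align}
\ip{T(z)}{T(x)}&=P(\ip zx)^{2a}&&(z,x\in X),\label{eq:pair}\\
T(z)&\in\{u^{\otimes n}:u\in\C^N\}&&(z\in X).\label{eq:veronese}
\end{align}
Indeed, for fixed $x\in S$, equation~\eqref{eq:pair} has degree at most $2ak$ in $z$ and holds on $S$, hence on $X$. For fixed $z\in X$, its complex conjugate then extends in the same way from $x\in S$ to $x\in X$.

For~\eqref{eq:veronese}, view $T(z)$ as an $N\times N^{n-1}$ matrix. Its $2\times2$ minors belong to $\mathcal I$, so its rank is at most one when $z\in X$. Thus $T(z)\in\C u\otimes(\C^N)^{\otimes(n-1)}$ for some $u$. By symmetry the same holds in every slot, so $T(z)$ is a multiple of $u^{\otimes n}$. The scalar can be absorbed into $u$.

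\smallskip
\emph{Step 2: the points of $S$ are isolated.}
Suppose that an irreducible curve $C\subset X$ passes through some $s\in S$. Since $P(1)\ne0$, we have $\zeta\ne1$ and $T(s)\ne0$. In particular, $T$ has only finitely many zeros on $C$. Take $y,x,\ell$ as in Lemma~\ref{lem:zero}, with $T(y)\ne0$, and write $T(x)=v^{\otimes n}$ and $T(y)=w^{\otimes n}$. For any $z\in C$, writing $T(z)=u^{\otimes n}$ gives
\begin{equation}\label{eq:key}
\begin{aligned}
\ip{T(z)}{v\otimes w^{\otimes(n-1)}}^{n}
&=\ip uv^{n}\,\ip uw^{n(n-1)}\\
&=P(\ip zx)^{2a}\,\ip{T(z)}{T(y)}^{n-1}.
\end{aligned}
\end{equation}
The left side is the $n$th power of a polynomial in $z$. On $C$, the right side vanishes at $z=y$ to order exactly $2ae\ell$, because $\ip{T(y)}{T(y)}>0$. Hence $2b$ divides $2ae\ell$. As $a$ and $b$ are coprime, $b/\gcd(b,e)$ divides $\ell$. But $1\le\ell<d_\zeta$, which contradicts~\eqref{eq:denominator}.

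\smallskip
\emph{Step 3: counting.}
Start with the equation $z\cdot z=1$ and adjoin $d-1$ equations from $\mathcal I$, one at a time. Choose each so that it does not vanish identically on any irreducible component of the current zero set that is not contained in $X$. This excludes only finitely many proper subspaces of $\mathcal I$. The dimension of such components drops at each step, so the final system defines the union of $X$ and a finite set. By Step~2, the points of $S$ are isolated solutions of this system. B\'ezout's inequality gives $|S|\le2(4ak)^{d-1}$.
\end{proof}

If $P(1)=0$, a positive-semidefinite restriction has zero diagonal and so vanishes. Inner products of distinct points of $S$ are then roots of $P$ less than $1$, so $S$ is separated and finite. Together with Theorem~\ref{thm:main}, this also recovers the qualitative criterion \cite[Theorem~6.1]{Park}.

\section{Irrational powers of finite rank}\label{sec:irrational}

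The next statement is \cite[Theorem~3.3]{Park}. Here, too, a hyperplane does the work of the Riemann surface.

\begin{theorem}[Irrational-power rigidity]\label{thm:irrational}
Let $f$ be continuous on $[-1,1]$ and equal to $cP(t)^\alpha+Q(t)$ near $1$. Here $P,Q\in\R[t]$, $P$ has degree $k\ge1$ and is normalized by $P(1)=1$, $c\ne0$, and $\alpha$ is a real irrational number. Then $f(x\cdot y)$ has finite rank on $S\subset S^{d-1}$ if and only if $S$ is finite.
\end{theorem}

\begin{proof}
Suppose that the rank is finite and that $S$ has an accumulation point $s$. By continuity we may add $s$ to $S$. For a ball $U\subset\C^d$ centered at $s$, consider the space of polynomials of degree at most $2k$ vanishing on $S\cap U$. It grows as $U$ shrinks, so it equals a fixed space $\mathcal I$ for all small $U$. Take such a $U$, so small that $|P(z\cdot y)-1|<1$ on $U\times U$ and that the formula for $f$ applies to pairs in $S\cap U$. Replace $S$ by $S\cap U$.

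Since $Q(x\cdot y)$ has finite rank, there are $y_1,\dots,y_m\in S$ and scalars $c_i(y)$ such that all the equations
\[
P(z\cdot y)^\alpha=\sum_{i=1}^mc_i(y)P(z\cdot y_i)^\alpha\qquad(y\in S)
\]
hold for $z\in S$. Together with $\mathcal I$, they define an analytic subset of $U\cap\SC$ in which $s$ is not isolated. Such a set contains the image of a nonconstant holomorphic map $\gamma$ of a disk, with $\gamma(0)=s$~\cite{Chirka}. For $y\in S$ put $g_y(t)=P(\gamma(t)\cdot y)$. The functions $g_y$ span a finite-dimensional space $E_1$, and their powers $g_y^\alpha$ span a finite-dimensional space $E_2$.

The set
\[
Z=\{([g],[h])\in\PP(E_1)\times\PP(E_2):gh'=\alpha g'h\}
\]
is projective algebraic, and hence so is its image in $\PP(E_1)$. On $Z$, the residues of $h'/h=\alpha g'/g$ give $\ord_0h=\alpha\ord_0g$, which forces $g(0)\ne0$. The image thus misses a hyperplane and is finite. It contains every $[g_y]$, so by continuity $[g_y]=[g_s]$ for $y\in S$ near $s$. Evaluating at $t=0$ shows that $g_y=P(s\cdot y)g_s$. After conjugation, this says that for each $t$ the polynomial
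\[
y\longmapsto P(\overline{\gamma(t)}\cdot y)-P(s\cdot y)\,\overline{g_s(t)}
\]
belongs to $\mathcal I$. It therefore vanishes at $y=\gamma(t)$, that is,
\[
P(|\gamma(t)|^2)=|g_s(t)|^2.
\]
Now $|\gamma|\ge1=|\gamma(0)|$, and $P$ is strictly monotone just to the right of $1$. So $|g_s|$ has a local extremum at $0$, where $g_s(0)=1$. The open mapping theorem gives $g_s\equiv1$, whence $|\gamma|=1$ near $0$. By~\eqref{eq:norm}, the holomorphic map $\gamma$ is real there and hence constant, a contradiction. The converse is trivial.
\end{proof}

\section{The ramification obstruction on curves}\label{sec:curves}

Let $\Sigma\subset\C\setminus[1,\infty)$ be finite, and let $F$ be a holomorphic germ at $1$ that continues along all paths avoiding $\Sigma$. Following~\cite{Park}, call an integer $\ell\ge1$ \emph{removable} at $\zeta\in\Sigma$ if some branch of $F(\zeta+\tau^\ell)$, defined on a small sector, extends holomorphically to $\tau=0$. The proof below replaces the continuation of Hilbert-valued maps by a single scalar power series, at the price of invoking uniformization~\cite{Forster}.

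\begin{theorem}[Positive sets on a curve]\label{thm:curves}
Let $f:[-1,1]\to\R$ be continuous and equal to $F$ near $1$, and let $C\subset\SC$ be an irreducible algebraic curve. Suppose that, for some $\zeta\in\Sigma$, no $\ell<r_\zeta(C)$ is removable at $\zeta$. Then the subsets of $C\cap S^{d-1}$ on which $f(x\cdot y)$ is positive semidefinite have bounded cardinality.
\end{theorem}

\begin{proof}
The normalization of $C$ is a connected noncompact Riemann surface, so its universal cover is $\Delta=\{|z|<R\}$ with $R=1$ or $R=\infty$. Let $\pi:\Delta\to C$ be the resulting surjection, and put $A(z,w)=\ip{\pi(z)}{\pi(w)}$. Normalization is proper, so we can lift each point of $C\cap S^{d-1}$ to a fixed compact subset of $\Delta$. If the conclusion fails, compactness gives a point every neighborhood of which contains arbitrarily large lifted positive-semidefinite sets. Move this point to $0$ by an automorphism of $\Delta$. Then $A(0,0)=1$, and near the origin
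\begin{equation}\label{eq:series}
F(A(z,w))=\sum_{i,j\ge0}c_{ij}z^i\bar w^j.
\end{equation}
Evaluate this kernel on $m+1$ distinct points of such a set. Taking Newton divided differences in $z$ and in $\bar w$ is a congruence of the resulting matrix, and the result tends to $[c_{ij}]_{i,j\le m}$ as the points tend to $0$. So these blocks are positive semidefinite. In particular, $c_{ii}\ge0$ and $|c_{ij}|^2\le c_{ii}c_{jj}$.

Continue $F$ along $[1,\infty)$. By~\eqref{eq:norm}, the mean
\[
\frac1{2\pi}\int_0^{2\pi}F\bigl(A(\rho e^{i\theta},\rho e^{i\theta})\bigr)\,d\theta
\]
is real analytic for $-R<\rho<R$. Its Taylor series at $0$ is $\sum_jc_{jj}\rho^{2j}$. Pringsheim's theorem says that a power series with nonnegative coefficients and finite radius of convergence $\rho_0$ is singular at $\rho_0$. Hence this series has radius at least $R$. The inequality for $c_{ij}$ now shows that the series in~\eqref{eq:series} converges on all of $\Delta^2$, to a function $G$ holomorphic in $(z,\bar w)$. In these variables $A^{-1}(\Sigma)$ is a proper analytic subset, so its complement is connected. By continuation from the origin, $G$ is locally a branch of $F\circ A$ throughout that complement.

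Take $y=\pi(z_0)$, $x=\pi(w_0)$, and $\ell$ from Lemma~\ref{lem:zero}. Since $y$ is smooth, $\pi$ is locally invertible at $z_0$. Thus $A(z,w_0)=\zeta+\tau^\ell$ for a local coordinate $\tau$ centered at $z_0$. The holomorphic function $G(\,\cdot\,,w_0)$ shows that $\ell$ is removable, a contradiction.
\end{proof}

Removability is unaffected by adding an entire function to $F$, in particular a constant, or by multiplying $F$ by a nonzero constant. A nonconstant Nash sphere arc (an analytic arc with algebraic coordinate functions) is Zariski dense in an irreducible curve $C\subset\SC$, and a parameter set with an interior accumulation point has infinite image. So Theorem~\ref{thm:curves} contains \cite[Theorem~4.4]{Park}, both with the general threshold $d_\zeta$ and with the threshold $r_\zeta(C)$ of a given arc. A semialgebraic subset of the sphere of dimension at most one lies in a finite union of points and such curves. Applying the theorem to $f-c_0$ on each curve gives the uniform bound of \cite[Theorem~5.4]{Park}, since positivity of $f-c$ with $c\ge c_0$ implies that of $f-c_0$.

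\section{What the argument does not change}\label{sec:limits}

The thresholds in~\eqref{eq:denominator} are exactly Park's, and the examples in \cite[Section~7.1]{Park} show that they cannot be lowered in general in Theorem~\ref{thm:main}. We do not claim that the constant in~\eqref{eq:bound} is optimal. Although it is free of $b$, it grows with $a$, so it does not pass to irrational $p$-frame energies by rational approximation.

\end{document}
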